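\documentclass{ws-procs975x65}

\newcommand{\da}{\partial}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Spherically Symmetric Collapse in a Single Coordinate Patch and the Pressure Threshold for Shell Crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Writing a barotropic star and its Schwarzschild exterior in one Painlev\'e-Gullstrand patch, we prove that the metric coefficients of a smooth solution cannot degenerate in finite time at positive radius. This holds for any causal sound speed, inside or outside the horizon. The density is also bounded there if $\int^{\infty}\sqrt{dP/d\rho}\,d\rho/(\rho+P)$ diverges, so that shells cannot cross. The criterion is sharp. Whenever the integral converges and the sound speed obeys a mild regularity condition, we construct a smooth star which develops a shell-crossing singularity with no earlier shock or trapped sphere. For $P=\rho/(\ln\rho)^{s}$ at high density, shell crossings occur precisely when $s>2$.
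\end{abstract}

\bodymatter

\section*{}
Since the work of Oppenheimer and Snyder\cite{os}, a collapsing star has usually been described by two charts joined at its surface. Lasky and Lun\cite{ll,ll2}, extending models of Adler {\it et al.}\cite{adler}, placed a perfect fluid and its exterior in one generalized Painlev\'e-Gullstrand (PG) patch, with slices orthogonal to the flow. Their reduction does not determine how long the patch remains regular. It is also continuous at the surface only if $\da_{r}P/(\rho+P)$ vanishes there, which led them to add a dust atmosphere\cite{ll2}. Flat slices avoid this restriction. They exist locally wherever the mass is positive\cite{guven,herrero}, and have been followed through the horizon for homogeneous dust\cite{kanai} and, numerically, for a scalar field\cite{ziprick}.

A global statement must deal with shell crossing, the divergence of the density at positive radius, which Ref.~\refcite{ll} leaves open. Such singularities are known for dust and for bounded pressure\cite{ysm}, and dust has recently been continued beyond them\cite{smith}. A realistic pressure is expected to remove them\cite{rendall}, and there is numerical support for this\cite{bolejko}. However, the extension principles which exclude off-centre singularities\cite{dr,kommemi} concern collisionless matter and scalar fields. For fluids, Rendall and St\aa hl\cite{rs} obtained plane symmetric solutions which break down with bounded density, using a bound valid for a short time.

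We show that a single patch remains regular at positive radius for arbitrary finite times and data of any size, and we find the condition on the equation of state (EoS) which decides whether shells can cross. To our knowledge both results are new. Our line element is
\begin{align}
d\mathcal{S}^{2}=-\alpha^{2}dt^{2}+\left(dr+\alpha V dt\right)^{2}+r^{2}d\Omega^{2},\qquad V:=\sqrt{2M/r},\label{pg}
\end{align}
where $\alpha(t,r)>0$ is the lapse and $M(t,r)>0$ is the Misner-Sharp mass.

The EoS $P(\rho)$ is continuous for $\rho\ge\rho_{\da}\ge0$ and vanishes at $\rho_{\da}$. For $\rho>\rho_{\da}$ it is smooth, with sound speed $c=\sqrt{dP/d\rho}\in(0,1]$. Define
\begin{align}
h:=\int_{\rho_{\da}}^{\rho}\frac{c\,d\rho}{\rho+P},\qquad \ln\mu:=\int_{\rho_{\da}}^{\rho}\frac{c^{2}d\rho}{\rho+P},\qquad n=e^{\sigma}:=\frac{\rho+P}{\mu}.\label{h}
\end{align}
We assume that $h$ converges at its lower limit, as it does for liquids and polytropic gases. Here $n$ is the baryon density, $dh=c\,d\sigma$, and $1\le\mu\le e^{h}$.

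By a \emph{star} we mean a spherically symmetric solution which is smooth, with $\rho>\rho_{\da}$, inside a comoving surface on which $P=0$, and is Schwarzschild outside. The four-velocity and $\mu$ are $C^{1}$ up to the surface. There is no surface layer, so the metric is $C^{1}$ across it in double null coordinates.

Let $e_{0}$ be the four-velocity and $e_{1}$ the outward radial unit vector orthogonal to it. Write $\nabla_{e_{0}}e_{0}=Ae_{1}$ and $\nabla_{e_{1}}e_{0}=\Theta e_{1}$, so that $[e_{0},e_{1}]=Ae_{0}-\Theta e_{1}$. With $U=e_{0}r$, $\Gamma=e_{1}r$ and $\Gamma^{2}-U^{2}=1-2M/r$, the field equations are\cite{ms}
\begin{align}
&e_{0}U=A\Gamma-\frac{M}{r^{2}}-4\pi rP,\qquad e_{0}\Gamma=AU,\label{ev}\\
&e_{1}U=\Theta\Gamma,\qquad e_{1}\Gamma=\Theta U+\frac{M}{r^{2}}-4\pi r\rho,\label{con}\\
&e_{0}\Theta+\Theta^{2}-e_{1}A-A^{2}=\frac{2M}{r^{3}}-4\pi(\rho+P),\label{curv}\\
&e_{0}\sigma=-\Theta-\frac{2U}{r},\qquad A=-c^{2}e_{1}\sigma=-e_{1}\ln\mu.\label{euler}
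\end{align}
They give $e_{0}M=-4\pi r^{2}PU$ and $e_{1}M=4\pi r^{2}\rho\Gamma$. Equations (\ref{euler}) are the integrability conditions for functions $\tau$ and $x$ with
\begin{align}
e_{0}\tau=\mu,\qquad e_{1}\tau=0,\qquad e_{0}x=0,\qquad e_{1}x=r^{2}n.\label{taux}
\end{align}
Thus $\tau$ is the time coordinate of Ref.~\refcite{ll}, and $x$ labels shells by baryon number.

In the patch (\ref{pg}), let $\psi$ be the rapidity of the fluid relative to the slices. Then $\da_{r}=\cosh\psi\,e_{1}-\sinh\psi\,e_{0}$ and $\Gamma\mp U=e^{\mp\psi}(1\pm V)$, and the equations above yield
\begin{align}
&\da_{t}\left(r^{2}n\cosh\psi\right)+\da_{r}\left(\alpha r^{2}nU\right)=0,\qquad
\da_{t}\left(\mu\sinh\psi\right)+\da_{r}\left(\alpha\mu\Gamma\right)=0,\\
&\da_{r}M=4\pi r^{2}\left(\rho\Gamma\cosh\psi+PU\sinh\psi\right),\label{mass}\\
&V\da_{r}\ln\alpha=4\pi r(\rho+P)\sinh\psi\cosh\psi.\label{lapse}
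\end{align}
Outside the surface $r=r_{\da}(t)$ the mass is constant and we normalize $\alpha=1$, so the exterior is in ordinary PG form. No condition is placed on the surface pressure gradient. Our results are as follows.

\medskip\noindent(A) {\it Let a star, with its whole vacuum exterior, be a future globally hyperbolic development of a slice of (\ref{pg}) with a regular centre. Suppose every outgoing radial light ray in the star either reaches the surface or ends at $r=0$. Then one patch (\ref{pg}), with continuous coefficients, covers every point with $r>0$.}

\medskip\noindent(B) {\it Let a star be given by (\ref{pg}) for $0\le t<T<\infty$ and all $r>0$, with no assumption at $r=0$. For each $r_{0}>0$ the functions $\alpha^{\pm1}$, $M^{\pm1}$, $\psi$ and $h$ are bounded on $r\ge r_{0}$. In particular, $\rho$ is bounded there if}
\begin{align}
\int^{\infty}\sqrt{\frac{dP}{d\rho}}\,\frac{d\rho}{\rho+P}=\infty.\label{crit}
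\end{align}

\noindent(C) {\it Suppose that (\ref{crit}) fails, and that $\gamma:=d\ln c/d\ln n$ satisfies}
\begin{align}
\limsup_{\rho\to\infty}|\gamma|<1.\label{reg}
\end{align}
{\it Then there is a star as in (B), with a regular centre and $2M<r$ everywhere, in which an interval of shells converges to one positive radius with $\rho\to\infty$ as $t\to T$.}

\medskip
Hence, under (\ref{reg}), condition (\ref{crit}) is necessary and sufficient for the absence of shell crossings. It holds for every EoS whose sound speed is bounded below at high density, including the stiff one. Unbounded pressure is not enough. The high density laws $P=\rho^{s}$, $0<s<1$, all fall under (C), while $P=\rho/(\ln\rho)^{s}$, $s>0$, does so exactly when $s>2$.

The proofs of (A) and (B) use auxiliary null coordinates, in which the radial metric is $-e^{2\omega}du\,dv$ and $u$ is constant on outgoing rays. With subscripts denoting derivatives, the field equations read\cite{kommemi}
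\begin{align}
&\left(e^{-2\omega}r_{u}\right)_{u}\le0,\qquad\left(e^{-2\omega}r_{v}\right)_{v}\le0,\label{ray}\\
&(rr_{u})_{v}=(rr_{v})_{u}=e^{2\omega}\left[\pi r^{2}(\rho-P)-\tfrac14\right]\ge-\tfrac14e^{2\omega},\label{ruv}\\
&\omega_{uv}=\frac{e^{2\omega}+4r_{u}r_{v}}{4r^{2}}-\pi(\rho+P)e^{2\omega}.\label{ouv}
\end{align}
We have $r_{u}<0$ on the initial slice, and hence everywhere by (\ref{ray}). If $2M<r$ at a point, then $r_{v}>0$ there and on the outgoing ray to its past. On that ray $\Gamma>|U|$, so
\begin{align}
(e_{0}+e_{1})M=4\pi r^{2}(\rho\Gamma-PU)\ge0,\label{mono}
\end{align}
with strict inequality inside the fluid.

To prove (A), note that (\ref{mono}) gives $M>0$ away from the centre. We may therefore define $\psi$ by $e^{\psi}=(1+V)/(\Gamma-U)$. The unit vector $\cosh\psi\,e_{1}-\sinh\psi\,e_{0}$ increases $r$ at unit rate, so its integral curves are flat slices. It is transverse to the surface, where it joins continuously onto the exterior PG field $\da_{r}$.

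Suppose a slice, followed outwards, never reaches the surface. Along it $r$ increases, $u\downarrow u_{1}$ and $v\uparrow v_{1}$. It cannot end on the initial slice, which is itself an integral curve. As $v\uparrow v_{1}$, the ray $u=u_{1}$ lies in the past of our slice, and has $r$ bounded below because $r_{u}<0$. It cannot reach the surface before $v_{1}$, since the slice would then do so too. By hypothesis the ray therefore extends to $v_{1}$. Thus $(u_{1},v_{1})$ is a regular point through which the slice continues, a contradiction.

Every slice consequently reaches the exterior, and we label it by its PG time there. The pair $(t,r)$ is then a global chart of the form (\ref{pg}). The lapse is continuous at the surface because the normal and the tangential derivative of $t$ are. This proves (A).

We turn to (B). The first task is to show that, shortly before $T$, the region $r\ge r_{0}$ cannot be influenced from near the centre. Since $r_{\da}(t)<r_{1}:=r_{\da}(0)+T+r_{0}$, we need only consider $r\le r_{1}$. The ingoing rays which meet $r_{0}/2\le r\le r_{1}$ start on $t=0$ within a compact range of $v$. Put $k=-e^{2\omega}/(2r_{u})>0$, so that the radial metric is
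\[
-k^{2}(1-V^{2})\,dv^{2}+2k\,dv\,dr.
\]
At fixed $v$, (\ref{ray}) and (\ref{ruv}) give $\da_{r}k\ge0$ and $\da_{r}[k(r-2M)]\le k$. Integrating inwards from $t=0$ bounds $k$ and $kM$, and hence $kV$, on $r\ge r_{0}/2$. Moreover,
\begin{align}
\frac{dr}{dv}=k(1+V)\ \ \textrm{on slices},\qquad\frac{dr}{dv}\le\frac{k}{2}\ \ \textrm{on outgoing rays}.\label{slopes}
\end{align}

Let $R(t,v)$ be the radius of the ingoing ray $v$ at time $t$, set equal to $r_{0}/2$ once the ray has reached that radius. It is monotone in $t$ and uniformly Lipschitz in $v$, so it converges uniformly as $t\to T$. Choose $t_{1}<T$ after which $R$ changes by less than $r_{0}/2$.

Suppose an outgoing ray passes from $r_{0}/2$ at time $t'\ge t_{1}$ to $r_{0}$ at time $t''$, where $v=v''$, staying above $r_{0}/2$ in between. Each intervening ingoing ray meets the slice $t'$ first, where $k$ is no smaller. By (\ref{slopes}), $R(t',v'')\ge3r_{0}/2$. But $R(t'',v'')=r_{0}$, contradicting the choice of $t_{1}$.

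The causal past of any point with $t\ge t_{1}$ and $r_{0}\le r\le r_{1}$, cut off at $t_{1}$, is therefore a compact triangle in $r\ge r_{0}/2$. Its base lies in one fixed compact segment $\Sigma$ of the slice $t=t_{1}$. We now estimate in such a triangle, with constants $C$ depending only on $r_{0}$ and the data on $\Sigma$.

The geometry is treated by the monotonicity familiar from extension principles\cite{dr,kommemi}. By (\ref{ray}), $e^{2\omega}\le C|r_{u}|$. Then (\ref{ruv}) gives $(-rr_{u})_{v}\le C(-rr_{u})$, which bounds $|r_{u}|$ and $e^{2\omega}$. Next, $r_{v}\le Ce^{2\omega}$ by (\ref{ray}), and $rr_{v}\ge-C$ by (\ref{ruv}). Finally (\ref{ouv}) gives $\omega_{uv}\le C$. Altogether
\begin{align}
e^{2\omega}\le C|r_{u}|,\qquad|r_{u}|+|r_{v}|\le C,\qquad\omega_{u}\le C,\qquad\omega_{v}\le C.\label{geom}
\end{align}
These bounds on $\omega$ are one-sided, and we must choose fluid variables for which that suffices.

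Define $\chi$ by $e_{0}+e_{1}=2e^{\chi-\omega}\da_{v}$ and $e_{0}-e_{1}=2e^{-\chi-\omega}\da_{u}$. The connection form $\varpi=d\chi+\omega_{v}dv-\omega_{u}du$ satisfies $\varpi(e_{0})=A$ and $\varpi(e_{1})=\Theta$. Along the sound directions $D_{\pm}=e_{0}\pm ce_{1}$, equations (\ref{euler}) become
\[
D_{\pm}h\pm\varpi(D_{\pm})=-2cU/r.
\]
We weight Taub's Riemann invariants\cite{taub} $h\pm\chi$ by setting $f_{\pm}=e^{h\pm\chi+\omega}$, and find
\begin{align}
D_{+}\ln f_{+}=2\omega_{u}D_{+}u-\frac{2cU}{r},\qquad D_{-}\ln f_{-}=2\omega_{v}D_{-}v-\frac{2cU}{r}.
\end{align}
Here $D_{+}u\ge0$ and $D_{-}v\ge0$ because $c\le1$. Also $D_{\pm}(u+v)\ge e^{\pm\chi-\omega}$, and $|U|\le Ce^{-\omega}\cosh\chi$ by (\ref{geom}). As $e^{2\chi}=f_{+}/f_{-}$, we obtain the linear inequalities
\begin{align}
\frac{df_{\pm}}{d(u+v)}\le C\left(f_{+}+f_{-}\right)\qquad\textrm{along }D_{\pm}.\label{lin}
\end{align}

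Traced backwards, a $D_{+}$ characteristic has decreasing $x$, so it avoids the surface and reaches $\Sigma$. A $D_{-}$ characteristic reaches either $\Sigma$ or the surface. On the surface $h=0$, and $A\ge0$ because $\mu$ is least there. Along the surface, therefore,
\[
e_{0}\ln f_{-}=2\omega_{v}\,e_{0}v-A\le C\,e_{0}v,
\]
and $f_{-}\le C$. Gronwall's inequality applied to (\ref{lin}) now gives $f_{\pm}\le C$ in the whole fluid part of the triangle.

It remains to bound $\omega$ from below, and for this we use the comoving coordinates. Since $\mu\le e^{h}$, equations (\ref{taux}) give $0<2\tau_{u}\le f_{+}$ and $0<2\tau_{v}\le f_{-}$. Thus $\tau$ changes by at most $C$ along each flow line. All flow lines start on $\Sigma$, so the range of $x$ is bounded too, and
\begin{align}
\frac12\iint r^{2}(\rho+P)e^{2\omega}\,du\,dv=\iint d\tau\,dx\le C.
\end{align}
Integrating (\ref{ouv}) over the triangle gives $\omega\ge-C$, whence $h+|\chi|\le C$.

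By (\ref{geom}), $|r_{u}|$ is now bounded below, and $2M/r=1+4e^{-2\omega}r_{u}r_{v}$ is bounded above. By (\ref{mono}), $M\ge\min(r/2,\min_{\Sigma}M)$. The identity $e^{-\psi}(1+V)=-2e^{-\chi-\omega}r_{u}$ then bounds $\psi$. Lastly, (\ref{lapse}) can be written
\[
\da_{r}\ln\alpha=\frac{4\pi\mu\sinh\psi}{rV}\,\da_{r}x,
\]
and integrating inwards from the surface bounds $|\ln\alpha|$. For $t\le t_{1}$ all these bounds follow from compactness, so (B) is proved.

For (C) we first construct a layer whose shells all collide at once. We then alter it on both sides, so that the density there stays finite and no shock forms, and finally complete it to a star.

The hypotheses imply that, as $\sigma\to\infty$, $c\to0$ and $\mu\to\mu_{\infty}<\infty$, while $cn$ eventually increases to infinity. Also $dP=c^{2}\mu n\,d\sigma\le C\,d(cn)$. Hence, for some $\kappa_{0}>0$ and all large $\sigma$,
\begin{align}
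\frac{1+P+c\rho}{n}\le Cc,\qquad\kappa:=\frac{1+\gamma-c^{2}}{2}\in[\kappa_{0},1-\kappa_{0}].\label{kappa}
\end{align}
We work in $\sigma\ge\sigma_{0}$. Small constants $\ell$ and $\lambda$ are fixed first, and $\sigma_{0}$ is then taken large. From now on $C$ is independent of these three, and $o(1)$ tends to zero uniformly as $\sigma_{0}\to\infty$. The failure of (\ref{crit}) says that $\int_{\sigma_{0}}^{\infty}c\,d\sigma=o(1)$.

Put $F=e_{0}\sigma$, $G=ce_{1}\sigma$ and $W=6U^{2}/r^{2}+4\pi(\rho+3P)$. The commutator of the frame and (\ref{ev}), (\ref{curv}), (\ref{euler}) give
\begin{align*}
e_{0}G-ce_{1}F&=2\kappa FG+2UG/r,\\
e_{0}F-ce_{1}G&=F^{2}+(2\kappa-1)G^{2}+(4UF+2c\Gamma G)/r+W.
\end{align*}
The compression rates $X=D_{+}\sigma$ and $Y=D_{-}\sigma$ thus obey Riccati equations, of the kind used in plane gas dynamics by Lax\cite{lax} and Chen\cite{chen}:
\begin{align}
\begin{split}
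D_{-}X&=X\left[\kappa X+(1-\kappa)Y\right]+\left[(3X+Y)U+c(X-Y)\Gamma\right]/r+W,\\
D_{+}Y&=Y\left[\kappa Y+(1-\kappa)X\right]+\left[(3Y+X)U+c(X-Y)\Gamma\right]/r+W.
\end{split}\label{ric}
\end{align}

Write $z=(r,U,\Gamma)$. Smooth data with $\rho>\rho_{\da}$ which satisfy the constraints on a spacelike slice have a unique smooth local development\cite{cb}. In the coordinates $(\tau,x)$, equations (\ref{ric}) and the $e_{0}$ equations for $(\sigma,z)$ form a closed diagonal hyperbolic system. Domains of determinacy are therefore bounded by sound characteristics. All first derivatives of $(\sigma,z)$ are algebraic in the unknowns, so the differentiated equations are linear in the highest derivatives. Consequently the solution continues, with all derivatives bounded, as long as $\sigma\ge\sigma_{0}$ and $\sigma$, $z$, $1/r$, $X$, $Y$ remain bounded.

Where $X,Y>0$ we take $(\sigma,x)$ as coordinates and define
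\[
a=\frac{r^{2}n}{X},\quad b=\frac{r^{2}n}{Y},\quad d_{+}=\frac{D_{+}}{X}=\da_{\sigma}+ca\,\da_{x},\quad d_{-}=\frac{D_{-}}{Y}=\da_{\sigma}-cb\,\da_{x}.
\]
A shock corresponds to $a$ or $b$ reaching zero. The equations become
\begin{align}
d_{-}a&=\kappa(a-b)-\frac{a}{r^{3}n}\left[(a+b)U+c(3b-a)\Gamma\right]-\frac{a^{2}bW}{r^{4}n^{2}},\label{a}\\
d_{+}b&=\kappa(b-a)-\frac{b}{r^{3}n}\left[(a+b)U-c(3a-b)\Gamma\right]-\frac{ab^{2}W}{r^{4}n^{2}},\label{b}\\
d_{+}z&=-c\,(0,\Gamma,U)+\frac{aH_{+}}{r^{2}n},\qquad d_{-}z=c\,(0,\Gamma,U)+\frac{bH_{-}}{r^{2}n},\label{z}\\
d_{+}\tau&=\frac{\mu a}{r^{2}n},\qquad d_{-}\tau=\frac{\mu b}{r^{2}n},\label{tau}
\end{align}
where
\[
H_{\pm}=\left(U,\,-\frac{M}{r^{2}}-4\pi rP,\,0\right)\pm c\left(\Gamma,\,-\frac{2U\Gamma}{r},\,\frac{M}{r^{2}}-\frac{2U^{2}}{r}-4\pi r\rho\right).
\]

At $z_{*}=(1,-\frac12,1)$ we have $M=\frac18$ and $\psi=0$. Fix a small closed ball $\K$ about $z_{*}$ on which $\frac1{10}<M<\frac{r}{4}$ and $|\tanh\psi|\le\frac12$. Choose the unit of length so that $\rho_{\da}<\frac1{100}$. For $z\in\K$ and bounded $a,b$, the terms following the $\kappa$ terms in (\ref{a}) and (\ref{b}) are $O(1/n)$. By (\ref{kappa}), the right sides of (\ref{z}) are $O(c)$. The same estimates hold for all their derivatives in $(a,b,z)$.

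To obtain the colliding layer, prescribe $a=b=1$ on $\sigma=\sigma_{1}>\sigma_{0}$, $|x|\le2\ell$. This is a comoving slice with $\Theta=-r^{2}n-2U/r$. The constraints, namely (\ref{con}) and $e_{1}r=\Gamma$, are ordinary differential equations in $x$ whose coefficients are bounded uniformly in $\sigma_{1}$. We solve them with $z(0)=z_{*}$. Then $z=z_{*}+O(\ell)$ and $r=1+O(1/n)$, and all $x$ derivatives are uniformly bounded.

Now solve towards decreasing $\sigma$. In that direction the $\kappa$ terms cannot increase the maximum norm of $(a-1,b-1)$. The same is true for every $x$ derivative, because $\kappa>0$ depends only on $\sigma$. Hence
\begin{align}
a,\,b,\,r=1+O(1/n),\qquad z=z_{*}+O(\ell)+o(1).\label{bg}
\end{align}
In particular $|a-b|<c(a+b)$, so the slices of constant $\sigma$ stay spacelike. The maximum norms $m_{j}$ of $\da_{x}^{j}(a,b,z)$ satisfy
\[
-\frac{dm_{1}}{d\sigma}\le Cc\,(1+m_{1})^{2},\qquad-\frac{dm_{j}}{d\sigma}\le C_{j}c\,(1+m_{j})\quad(j\ge2),
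\]
the latter by induction. Since $\int c\,d\sigma=o(1)$, they stay bounded, and the $x$ interval shrinks by only $o(1)$. Letting $\sigma_{1}\to\infty$ along a subsequence gives a smooth solution on $\sigma\ge\sigma_{0}$, $|x|\le\ell$, which obeys (\ref{bg}) and has bounded $x$ derivatives. We denote it by a bar.

By (\ref{tau}), $\da_{\sigma}\bar\tau=(1+o(1))\mu_{\infty}/n$ and $c\,\da_{x}\bar\tau=O(n^{-2})$. So $\bar\tau$ has a limit as $\sigma\to\infty$ which is independent of $x$. Taking this limit to be zero,
\begin{align}
y(\sigma,x):=-\bar\tau/\mu_{\infty}=(1+o(1))/n.\label{y}
\end{align}

Next we alter this solution for $x>\ell/4$, comparing the two at equal values of $(\sigma,x)$. Set
\[
\xi=a-\bar a,\quad\eta=\bar b-b,\quad\zeta=z-\bar z,\quad\Delta=\frac{\tau-\bar\tau}{\mu_{\infty}},\quad N=|\xi|+|\eta|+|\zeta|.
\]
Let $n_{1}=e^{\sigma_{0}+1}$. We have $d_{+}=\bar d_{+}+c\xi\da_{x}$ and $d_{-}=\bar d_{-}+c\eta\da_{x}$. Wherever $r=1+o(1)$ and
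\begin{align}
z\in\K,\qquad0<b\le2,\qquad0<a\le3n/n_{1},\label{boot}
\end{align}
subtracting the two copies of (\ref{a})--(\ref{tau}) gives
\begin{align}
&d_{-}\xi=\kappa(\xi+\eta)+o(1)N,\quad d_{+}\eta=\kappa(\xi+\eta)+o(1)N,\quad|d_{\pm}\zeta|\le CcN,\label{diff}\\
&n\,d_{+}\Delta=(1+o(1))\xi+O(|\zeta|),\qquad n\,d_{-}\Delta=-(1+o(1))\eta+O(|\zeta|).\label{Delta}
\end{align}
We shall also need the derivative with respect to $x$ along a flat slice, written as a prime. With $w=-\tanh\psi$, which is a function of $z$, it is
\begin{align}
(\cdot)'=\frac{e_{1}+we_{0}}{r^{2}n}=\frac{1}{2c}\left(\frac{1+wc}{a}\,d_{+}-\frac{1-wc}{b}\,d_{-}\right).\label{prime}
\end{align}

The new data are posed on the flat slice through $n=n_{1}$, $x=0$. Take a smooth $\varphi(x)$ which vanishes for $x\le\ell/4$ and is positive for $x>\ell/4$, and prescribe
\begin{align}
\eta=n_{1}\Delta/4,\qquad\xi=\eta+\epsilon\varphi.\label{data}
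\end{align}
With this choice, (\ref{z}), (\ref{tau}), (\ref{prime}) and $d_{\pm}\sigma=1$ form a closed system of ordinary differential equations for $(\sigma,\tau,z)$. For $\epsilon=0$ it is solved by the barred solution, on which $\sigma'=w+o(1)$. We choose $\epsilon>0$ last, so small that on $0\le x\le\ell$ we still have $a,b,r=1+o(1)$, $\frac23<n/n_{1}<\frac32$, and $z$ well inside $\K$.

The system implies $r'>0$ and (\ref{mass}), which is the only constraint on a flat slice. In the development of these data, $X$ and $Y$ take the prescribed initial values, since $\sigma'$ and $(\Gamma-U)'$ determine the two combinations $(1+wc)X\mp(1-wc)Y$.

On this slice $|\zeta'|\le CN$, and (\ref{Delta})--(\ref{data}) give
\[
\eta'=\frac{n_{1}}{8cn}\left[\xi+\eta+o(1)(|\xi|+|\eta|)+O(|\zeta|)\right].
\]
Put $g=\lambda\eta-|\zeta|$, and substitute $\eta=(g+|\zeta|)/\lambda$ and $\xi=\eta+\epsilon\varphi$. As $\lambda$ is small and $c=o(1)$, the terms in $|\zeta|$ have a positive total coefficient, and $g'\ge\epsilon\varphi-L|g|$ for some finite $L$. Hence $g\ge0$, with strict inequality for $x>\ell/4$. Initially, then, $\Delta>0$ for $x>\ell/4$ and
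\begin{align}
|\zeta|\le\lambda\min(\xi,\eta).\label{cone}
\end{align}

We evolve these data through the flat slices issuing from the line $x=0$, out to the $D_{-}$ characteristic from $x=\ell$. To the left of the $D_{-}$ characteristic from $x=\ell/4$, and so for $x\le\ell/8$, the solution is the barred one. Assume (\ref{boot}) up to some slice. The following four steps improve that assumption and allow us to continue.

(i) Along $D_{-}$ both $x$ and $z$ change by $o(1)$. Thus $z$ stays strictly inside $\K$, and $r=1+o(1)$. Equation (\ref{a}) gives $d_{-}a\le(\kappa+o(1))a\le a$, so $a/n$ does not increase and $a\le2n/n_{1}$.

(ii) Put $\tilde\xi=\xi-|\zeta|/\lambda$ and $\tilde\eta=\eta-|\zeta|/\lambda$. By (\ref{diff}), both $d_{-}\tilde\xi$ and $d_{+}\tilde\eta$ are at least
\[
\kappa\left(\tilde\xi+\tilde\eta+2|\zeta|/\lambda\right)-o(1)\left(|\tilde\xi|+|\tilde\eta|+|\zeta|\right)\ge2\min(\tilde\xi,0)+2\min(\tilde\eta,0),
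\]
where we used $\kappa\ge\kappa_{0}$. By Gronwall's inequality the negative parts remain zero, so (\ref{cone}) persists. In particular $a\ge\bar a$ and $b\le\bar b<2$. Equations (\ref{Delta}) now give
\begin{align}
n\,d_{+}\Delta=(1+O(\lambda))\,\xi\ge0,\qquad d_{-}\Delta\le0,\qquad\Delta'\ge0.\label{signs}
\end{align}

(iii) Since $\kappa\le1-\kappa_{0}$, equations (\ref{diff}) and (\ref{signs}) give, for small $\lambda$,
\[
d_{+}\left(\frac{\eta}{n}\right)=\frac{d_{+}\eta-\eta}{n}\le(\kappa+o(1))\frac{\xi}{n}\le\left(1-\frac{\kappa_{0}}{2}\right)d_{+}\Delta.
\]
Together with (\ref{data}), this yields $\eta\le(1-\kappa_{0}/2)\,n\Delta$.

(iv) Along a flat slice, $(\Delta-y)'=\tau'/\mu_{\infty}=w\mu/(\mu_{\infty}r^{2}n)\le y$ by (\ref{y}). Hence $(e^{x}y)'\ge e^{x}\Delta'\ge\Delta'$. If $y_{0}$ is the value of $y$ where the slice meets $x=0$, then
\begin{align}
n\,(y_{0}+\Delta)\le e^{\ell}(1+o(1)).\label{nbound}
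\end{align}
We fix $\ell$ so that $(1-\kappa_{0}/2)e^{\ell}\le1-\kappa_{0}/3$. Step (iii) then gives $b=\bar b-\eta\ge\kappa_{0}/4$.

Thus $n$, $X$ and $Y$ are at most $C/y_{0}$. By the continuation property, the solution is smooth on every flat slice through the line $x=0$, however large the density on that line.

We also need bounds near the outer edge which are uniform as $y_{0}\to0$. By (\ref{nbound}), $\sigma\le\tilde\sigma:=\ln(C/\Delta)$. Since $cn$ is increasing, (\ref{signs}) shows that the change of $x$ along any $D_{+}$ characteristic is
\[
\int c\,(\bar a+\xi)\,d\sigma\le o(1)+2\int cn\,d\Delta\le o(1)+C\int_{\sigma_{0}}^{\infty}c(\tilde\sigma)\,d\tilde\sigma=o(1).
\]
The characteristics which reach $x\ge3\ell/8$ therefore start in $x\ge5\ell/16$, where $\Delta$ has a positive minimum. As $\Delta$ does not decrease along them, (\ref{nbound}) bounds $n$, $X$ and $Y$ uniformly on $x\ge3\ell/8$. This region contains the acoustic past of the band $\ell/2\le x\le3\ell/4$, and $\tau$ is bounded on it. On the band, the solution thus extends smoothly to a limiting flat slice.

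The same construction applies for $x<-\ell/4$ after reversing $e_{1}$, which interchanges $a$ and $b$ and leaves all the estimates unchanged. The two solutions agree on $|x|\le\ell/8$, and we join them there.

It remains to complete the layer to a star, which we do by extending the data on the two limiting bands, with $M$ given by (\ref{mass}). Outwards, we bring $\mu$ close to $1$ and $U$ to zero across a layer so thin that $M$ barely changes. We join this smoothly to a static solution,
\[
U=0,\qquad\frac{d\ln\mu}{dr}=-\frac{M+4\pi r^{3}P}{r(r-2M)},
\]
which reaches its surface $\mu=1$ within a short distance. Inwards, we bring $\psi$ to zero across a thin layer, after which $\da_{r}M=4\pi r^{2}\rho$. Since $M>\frac1{10}$ and $\rho_{\da}<\frac1{100}$, we can continue $\rho>\rho_{\da}$ smoothly to a constant near the centre, with $M(0)=0$ and $2M<r$.

Both extensions can be evolved backwards for a short time. The solution is static near the surface and flat Friedmann near the centre, and local existence applies elsewhere. By uniqueness the extensions agree with the layer on the bands. All flat slices close enough to the limit therefore run from a regular centre to infinity, with $2M<r$. Their PG times fill an interval which we may take to be $0\le t<T$, and $T$ is finite because the outer part of the limiting slice is regular. As $t\to T$, the shells $|x|\le\ell/8$ have $\rho\to\infty$, and $r\to1$ by (\ref{bg}). The scalar curvature $8\pi(\rho-3P)$ diverges there. This proves (C).

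Several questions are not settled by these results:
\begin{itemize}
  \item Result (B) applies while the flow is smooth. It does not exclude shock formation or cavitation, and says nothing about the evolution beyond them.
  \item The stars in (C) are specially prepared. We have not determined their stability, or whether the singularity is visible from infinity.
  \item Condition (\ref{reg}) is used only in (C), and we do not know whether it can be removed.
  \item Variable entropy, anisotropic stresses or departures from spherical symmetry may alter the threshold (\ref{crit}).
\end{itemize}

\end{document}
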